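\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Mbar}{\overline{\cal M}}
\newcommand{\vl}{{\cal L}}
\newcommand{\vw}{{\cal W}}
\newcommand{\gw}[1]{\left< \, #1 \, \right>}
\newcommand{\gwii}[2]{\left< \hspace{-2pt} \left< \, #2 \, \right> \hspace{-2pt} \right>_{#1}}

\title{Independence of higher genus Gromov-Witten invariants and the weak Virasoro conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A basic problem in Gromov-Witten theory is to recover the genus-$g$ generating
function $F_{g}$ of a compact symplectic manifold from its invariants of lower
genera. When the quantum cohomology is semisimple, this was done in genus 1 by
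Dubrovin and Zhang \cite{DZ}, in genus 2 by Liu \cite{L}, and in all genera by
Givental and Teleman \cite{Gi} \cite{T}. Without semisimplicity, the Virasoro
conjecture \cite{EHX} determines the derivatives of $F_{g}$ along a sequence of
vector fields $\vl_{n}$. A proof of this conjecture for all smooth projective
varieties has recently been announced in \cite{LW}. It remains to ask whether
the rest of $F_{g}$ is also determined by lower genera, at least for large $g$.
Two conjectures in this direction were formulated in \cite[Section 5.1]{L} for
arbitrary compact symplectic manifolds. The weak Virasoro conjecture asks that
the derivatives of $F_{g}$ along $\vl_{n}$ be expressible by data of genus less
than $g$. The weak $W$-type constraints ask the same for a larger family of
vector fields $\tau_{-}^{m}(\vl_{n})$.

The same problem arises in symplectic topology. Ruan \cite{R} used genus-0
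invariants to distinguish symplectic structures on a 6-manifold. Genus-1
invariants were used for this purpose in \cite{RT} and \cite{IP}. One would like
to know whether some fixed range of genera always suffices to distinguish the
structures which can be distinguished by Gromov-Witten invariants.

In this paper we show that new information appears in every genus. For each
$g \geq 2$, we construct a simply connected 6-manifold with two symplectic forms
which have the same cohomology class, the same Chern classes, and the same
descendant invariants in all genera less than $g$, but which are distinguished by
their genus-$g$ invariants (see Theorem~\ref{thm:main}). Therefore no formula can
compute $F_{g}$ from lower genera, even if it is allowed to use the smooth
structure, the Chern classes and the symplectic class. For each $g \geq 2$ we
also give two projective fivefolds whose invariants first differ in genus $g$
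(see Theorem~\ref{thm:proj}). As a consequence, each weak $W$-type constraint
with $m \geq 1$ fails in each genus $g \geq 2$ (see Theorem~\ref{thm:W}). With
the grading prescribed in \cite{L} for symplectic manifolds, the weak Virasoro
conjecture fails as well once odd classes are allowed (see
Theorem~\ref{thm:weakVir}).

These results have two limitations. Our projective varieties are compared
through an isomorphism of rational cohomology rings, and we do not know whether
there are projective examples for which the comparison comes from a
diffeomorphism. Also, we do not settle the weak Virasoro conjecture for manifolds
without odd cohomology. We do not use \cite{LW}, and our results are consistent
with it.

The symplectic examples come from double covers of K\"ahler surfaces branched
along special Lagrangian surfaces. Such a cover has a disconnected canonical
curve. We can shift genus from one component to another without changing the
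intersection form or the canonical class, and we can exclude all curves whose
genus is less than that of every component. Symplectic 4-manifolds with
disconnected canonical curves were constructed by other means in \cite{FS}. The
use of tori in a Kummer surface which are holomorphic for different complex
structures is taken from Gompf and Mrowka \cite{GM}. The almost complex structures
which confine curves to the zero set of a 2-form are those of Lee and Parker
\cite{LP}. The projective examples rest on the counts of maximal subbundles in
\cite{Ho} and \cite{LN}.

We construct the K\"ahler surfaces in Section~\ref{sec:Kummer} and their double
covers in Section~\ref{sec:cover}. Holomorphic curves in these covers are studied
in Section~\ref{sec:curves}. Section~\ref{sec:main} contains the two main
theorems, and Section~\ref{sec:weak} applies them to the conjectures of \cite{L}.

\section{Double covers of a Kummer surface}
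\label{sec:Kummer}

Let $E = \bC / \bZ[i]$ and $A = E \times E$, with coordinates
$z = x_{1} + i x_{2}$ and $w = x_{3} + i x_{4}$. Let $X$ be the minimal
resolution of $\overline{X} = A/\{\pm 1\}$. This is a K3 surface with the
holomorphic 2-form
\[ \Omega = dz \wedge dw
   = (dx_{1} \wedge dx_{3} + dx_{4} \wedge dx_{2})
   + i \, (dx_{1} \wedge dx_{4} + dx_{2} \wedge dx_{3}). \]
The Weierstrass function $\wp: E \to \bP^{1}$ is branched over
${\cal B} = \{e_{1}, e_{2}, e_{3}, \infty\}$. The functions $x = \wp(z)$ and
$y = \wp(w)$ exhibit $\overline{X}$ as a double cover of
$\bP^{1} \times \bP^{1}$ branched along 8 lines. The 16 exceptional curves of $X$
will be denoted by $E_{s,t}$, where $(s,t) \in {\cal B} \times {\cal B}$.

Define tori $T_{i}$ and spheres $\Sigma_{i}$ in $\overline{X}$ as the images of
the following subsets of $A$:
\[ \begin{array}{lll}
T_{1}: \ x_{2} = x_{4} = \frac{1}{4}, \quad &
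T_{2}: \ x_{1} = x_{3} = \frac{1}{4}, \quad &
T_{3}: \ x_{2} = x_{3} = \frac{1}{8}, \\[4pt]
\Sigma_{1}: \ x_{1} = x_{3} = \frac{1}{2}, &
\Sigma_{2}: \ x_{2} = x_{4} = \frac{1}{2}, &
\Sigma_{3}: \ x_{1} = x_{4} = \frac{1}{2}.
\end{array} \]
The tori are embedded and avoid the nodes. $T_{1}$ and $T_{2}$ meet transversely
at two points, and $T_{3}$ is disjoint from both of them. The sphere $\Sigma_{i}$
meets $T_{i}$ transversely at one point and misses the other two tori. An
exceptional curve has arbitrarily small simply connected neighborhoods. So after
modifying $\Sigma_{i}$ near the nodes, we can regard it as a map $S^{2} \to X$
with the same intersections with the tori.

None of these six surfaces meets $\{z=0\} \cup \{w=0\}$. Hence we can fix $R$ so
that all of them lie in
\[ W := \{ |x| < R, \ |y| < R \} \subset X. \]
The class $2[{\rm Im}\, \Omega]$ is Poincar\'e dual to the sum of $T_{3}$ and the
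image of $\{x_{1} = x_{4} = \frac{1}{8}\}$, suitably oriented. Therefore
\begin{equation} \label{eqn:xi}
2[{\rm Im}\, \Omega] \in H^{2}(X; \bZ), \qquad
(2[{\rm Im}\, \Omega])^{2} = 4, \qquad
2[{\rm Im}\, \Omega] \cdot \Sigma_{3} = \pm 1 .
\end{equation}
We write $e(\cdot)$ for the Euler characteristic.

\begin{lem} \label{lem:S}
For every $g \geq 2$, there is a simply connected smooth projective surface
$S_{g}$ with a holomorphic 2-form, also denoted by $\Omega$, such that

{\rm (i)} the divisor of $\Omega$ is a smooth connected curve $C$ of genus $g$;

{\rm (ii)} there is a holomorphic open embedding
$W \subset S_{g} \setminus C$ which preserves $\Omega$;

{\rm (iii)} $C^{2} = g-1$ and $e(S_{g}) = 46 + 2g - 3\nu$, where
$\nu \in \{3,4,5,6\}$ is congruent to $g-1$ modulo $4$.
\end{lem}
{\bf Proof}: Let $a = \lfloor g/2 \rfloor$. Choose a rational function $\phi(x)$
of degree $a$ with the following properties. First, $|\phi(x)| > R$ for
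$|x| \leq R$, the value $\infty$ being allowed. Second, neither the critical
values of $\phi$ nor the points $\phi(e_{j})$ belong to ${\cal B}$. Third,
\[ \left\{ \begin{array}{ll}
\phi(\infty) \notin {\cal B} & \mbox{if $g$ is odd}, \\
\phi(\infty) = \infty & \mbox{if $g$ and $a$ are even}, \\
\phi(\infty) = e_{1} & \mbox{if $g$ is even and $a$ is odd}.
\end{array} \right. \]
Among the functions with the third property, the second one is generic. The first
one is open, and it holds for $\phi_{0}(\epsilon x)$ if $|\phi_{0}(0)| > R$ and
$\epsilon$ is small. So $\phi$ exists.

Let $\Gamma \subset \bP^{1} \times \bP^{1}$ be the graph of $\phi$, and let
$D \subset X$ be the proper transform of its preimage. The graph is transverse to
each of the 8 branch lines. If $g$ is odd, it misses ${\cal B} \times {\cal B}$,
and $D$ is a smooth double cover of $\Gamma$ with $4a+4$ branch points. If $g$ is
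even, $\Gamma$ contains one point $o = (\infty, \phi(\infty))$ of
${\cal B} \times {\cal B}$. In local coordinates on $A$ over $o$, the equation of
$\Gamma$ begins with $z^{2} - cw^{2}$ for some $c \neq 0$. So $\Gamma$ pulls back
to $D + E_{o}$, the curve $D$ meets $E_{o}$ transversely at two points, and $D$
is a smooth double cover of $\Gamma$ with $4a+2$ branch points. In both cases $D$
is connected of genus $g$.

Write $\phi = \phi_{1}/\phi_{2}$ with coprime polynomials, and put
$f = \phi_{2}(x) y - \phi_{1}(x)$. The divisor of $f$ on $\bP^{1} \times \bP^{1}$
is $\Gamma - a\{x = \infty\} - \{y = \infty\}$. A branch line pulls back to twice
a rational curve plus the four exceptional curves over this line. Hence the
components of odd multiplicity in the divisor of $f$ on $X$ are $D$ and some
exceptional curves. For odd $g$, the number of these exceptional curves is 4 if
$a$ is even and 6 if $a$ is odd. For even $g$, the choice of $\phi(\infty)$
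removes $E_{o}$ from this list. So their number is always $\nu$, and they are
disjoint from $D$.

The double cover $\widetilde{S} \to X$ defined by $\sqrt{f}$ is therefore smooth.
The pull back of $\Omega$ vanishes to first order along a copy $C$ of $D$ and
along $\nu$ disjoint $(-1)$-curves. Let $S_{g}$ be obtained by contracting these
$(-1)$-curves. Then (i) holds. Since $f$ has no zeros on the bidisc
$\{|x|, |y| < R\}$, it has a square root there. This gives (ii). The adjunction
formula gives $C^{2} = g-1$, and $e(S_{g}) = 48 - (2-2g) - 2\nu - \nu$.

Finally, $x: \widetilde{S} \to \bP^{1}$ is a fibration with connected fibers of
genus 2. It has no multiple fibers by the adjunction formula. Hence
$\pi_{1}(\widetilde{S})$ is generated by the fundamental group of a general fiber
(cf. \cite{X}), and so also by that of any given fiber. The fiber of $X$ over
$x = e_{1}$ consists of a central rational curve and four exceptional curves. The
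central curve meets the branch locus at two points, one on $D$ and one on
$E_{e_{1}, \infty}$. The curve $E_{e_{1}, \infty}$ is part of the branch locus,
and the other three exceptional curves are disjoint from the branch locus. So the
corresponding fiber of $\widetilde{S}$ is a tree of rational curves. Thus
$\widetilde{S}$ and $S_{g}$ are simply connected.
$\Box$

\section{Branching along special Lagrangian surfaces}
\label{sec:cover}

Denote the complex structures of $A$ and $S_{g}$ by $I$. The torus $A$ has a
second complex structure $I'$, with coordinates $z' = x_{1} + i x_{3}$ and
$w' = x_{4} + i x_{2}$. It anticommutes with $I$ and defines the same
orientation. Its K\"ahler form is ${\rm Re}\, \Omega$, and
\begin{equation} \label{eqn:rotate}
{\rm Im}\, \Omega = {\rm Re}\, (dz' \wedge dw').
\end{equation}
Under the map $(\wp(z'), \wp(w')): \overline{X} \to \bP^{1} \times \bP^{1}$, the
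tori $T_{1}$ and $T_{2}$ are the preimages of two lines $\ell_{1}$ and $\ell_{2}$
from different rulings.

Fix a compact regular neighborhood $P \subset W$ of $T_{1} \cup T_{2}$ which
avoids $T_{3}$, $\Sigma_{3}$, and the neighborhoods of the exceptional curves used
above. For an integer $b \geq 1$, let $D'$ be the preimage of a general curve in
the linear system $|2b \ell_{1} + 2 \ell_{2}|$ which is close to
$2b \ell_{1} + 2 \ell_{2}$. Then $D'$ is a smooth connected $I'$-holomorphic
curve in the interior of $P$. Its class is $2(bT_{1} + T_{2})$, its square is
$16b$, and its genus is $8b+1$. It meets $\Sigma_{2}$ transversely at two points
of the same sign. By Lemma~\ref{lem:S} (ii), we can view $D'$ as a surface in
$S_{g} \setminus C$.

\begin{lem} \label{lem:pi1}
$S_{g} \setminus P$ is simply connected, and
$\pi_{1}(S_{g} \setminus D') = \bZ/2$ is generated by a meridian of $D'$.
\end{lem}
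{\bf Proof}: Let $Y$ be either $S_{g}$ or the Kummer surface $X'$ of $(A, I')$.
Both are simply connected and contain $P$ together with spheres $\Sigma_{1}$ and
$\Sigma_{2}$. The group $\pi_{1}(Y \setminus P)$ is normally generated by
meridians of $T_{1}$ and $T_{2}$, and these are killed by the two spheres. By van
Kampen's theorem, $\pi_{1}(Y \setminus D')$ is then the quotient of
$\pi_{1}(P \setminus D')$ by the normal closure of $\pi_{1}(\partial P)$. So it is
the same for both choices of $Y$. In $X'$, the curve $D'$ is a smooth algebraic
curve of positive square. Hence $\pi_{1}(X' \setminus D')$ is abelian by Nori's
theorem \cite[Proposition 3.27]{No}. Since the class of $D'$ is twice a primitive
class, $H_{1}(S_{g} \setminus D')$ is $\bZ/2$, generated by a meridian.
$\Box$

Let
\[ p: M = M_{g,b} \longrightarrow S_{g} \]
be the double cover branched along $D'$. We give $p^{-1}(P)$ the complex
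structure for which $p$ is holomorphic with respect to $I'$. By
Lemma~\ref{lem:pi1}, $M$ is simply connected and $p$ is a trivial cover over
$S_{g} \setminus P$. In particular $C$ lifts to two disjoint surfaces $C_{1}$ and
$C_{2}$. Define
\[ C_{3} := p^{-1}(D'), \qquad Z := C_{1} \cup C_{2} \cup C_{3}, \qquad
   \rho := p^{*} {\rm Im}\, \Omega. \]
We identify $H_{2}(M;\bZ)$ with $H^{2}(M;\bZ)$ and put
\[ K := [C_{1}] + [C_{2}] + [C_{3}] = p^{*}\left( [C] + \tfrac{1}{2}[D'] \right),
   \qquad \xi := 2[\rho]. \]
Since $C_{3}^{2} = 8b$ and $e(D') = -16b$, we have
\begin{equation} \label{eqn:numbers}
K^{2} = 2g - 2 + 8b, \qquad e(M) = 92 + 4g + 16b - 6\nu.
\end{equation}

Choose a function $\chi: S_{g} \to [0, \pi/2]$ which equals $\pi/2$ on $P$ and is
supported in a small neighborhood of $P$. Then
$\cos \chi \, I + \sin \chi \, I'$ is an almost complex structure on $S_{g}$ which
is homotopic to $I$. It lifts to an almost complex structure $J$ on $M$. The
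complex Jacobian of $p$ vanishes to first order along $C_{3}$. Hence
\begin{equation} \label{eqn:c1}
c_{1}(M, J) = -K.
\end{equation}
By equation~(\ref{eqn:rotate}), $\rho(Ju, Jv) = -\rho(u,v)$ for all tangent
vectors $u$ and $v$. The form $\rho$ is nondegenerate outside $Z$. Near $Z$, the
structure $J$ is integrable and $\rho$ is the real part of a holomorphic 2-form
with divisor $Z$. In particular $K \cdot \xi = 0$. By equation~(\ref{eqn:xi}),
$\xi$ is integral and $\xi^{2} = 16$.

\begin{lem} \label{lem:isometry}
If $g + 4b = g' + 4b'$, there is an isometry
$H^{2}(M_{g,b}; \bZ) \cong H^{2}(M_{g',b'}; \bZ)$ which preserves $K$ and $\xi$.
\end{lem}
{\bf Proof}: We first show that $K$ is primitive. Let $\iota$ be the covering
involution. Cut $\Sigma_{2}$ along an arc joining its two points on $D'$, and lift
the resulting disc to a 2-chain $\Sigma^{+}$ in $M$. Its boundary is
$\gamma - \iota \gamma$, where $\gamma$ is an arc with end points on $C_{3}$. Join
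these end points by an arc $\delta$ in $C_{3}$, and choose a 2-chain $\Delta$ with
$\partial \Delta = \gamma - \delta$. Then $\Sigma^{+} - \Delta + \iota \Delta$ is
a cycle which projects to $\Sigma_{2}$. Its intersection number with $K$ is
$\frac{1}{2} D' \cdot \Sigma_{2} = \pm 1$.

By equation~(\ref{eqn:c1}), $K$ is characteristic. So $H^{2}(M;\bZ)$ is an odd
lattice and $K^{\perp}$ is an even lattice. The two lifts of the pair
$(T_{3}, \Sigma_{3})$ span two orthogonal hyperbolic planes in $K^{\perp}$. A lift
of $\Sigma_{3}$ has intersection number $\pm 1$ with $\xi$.

Since $g \equiv g' \pmod 4$, the numbers in equation~(\ref{eqn:numbers}) are the
same for the two manifolds. So are their signatures, which equal $(K^{2} - 2e)/3$.
Hence the two odd indefinite unimodular lattices are isometric. By Wall's theorem
\cite{W1}, the orthogonal group of a unimodular lattice with $b^{\pm} \geq 2$ acts
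transitively on primitive characteristic vectors of a given square. So we can
choose the isometry to preserve $K$.

We now have two vectors in $K^{\perp}$ of square 16, each of which has product 1
with some vector of $K^{\perp}$. Since $K^{\perp}$ is even and contains two
orthogonal hyperbolic planes, Eichler's criterion \cite[Proposition 3.3]{GHS} gives
an isometry of $K^{\perp}$ which takes one of them to the other and acts trivially
on the discriminant group. Such an isometry extends to $H^{2}(M;\bZ)$ by the
identity on $K$.
$\Box$

\section{Holomorphic curves of low genera}
\label{sec:curves}

We first put a symplectic structure on $M = M_{g,b}$.

\begin{lem} \label{lem:eta}
The class $K$ is represented by a closed 2-form $\eta$ which tames $J$ at every
point of $Z$.
\end{lem}
{\bf Proof}: Each $C_{j}$ has a tubular neighborhood with a K\"ahler form. For
$j = 1, 2$ we pull back a K\"ahler form of $S_{g}$. For $j=3$ we take
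$p^{*} {\rm Re}\, \Omega + i \partial \bar{\partial} |s|^{2}$, where $s$ is a
holomorphic section of a Hermitian line bundle with divisor $C_{3}$. Rescale these
forms so that $C_{j}$ has area $K \cdot C_{j} > 0$. On a tubular neighborhood of
$Z$, they then differ from any given representative of $K$ by an exact form. We
obtain $\eta$ by cutting off a primitive of this difference.
$\Box$

Fix a $J$-Hermitian metric on $M$ and write $\rho(u,v) = \langle Bu, v \rangle$.
Then $B$ is skew symmetric and anticommutes with $J$. In dimension 4 this implies
$B^{2} = -|B|^{2}$, where $|B|$ is the operator norm. As in \cite{LP}, define
\[ J_{t} := \frac{(1 - t^{2}|B|^{2}) J + 2tB}{1 + t^{2}|B|^{2}}, \qquad
   -1 \leq t \leq 1. \]
These are almost complex structures which agree with $J$ along $Z$. Since
$\rho(v, Jv) = 0$,
\begin{equation} \label{eqn:positive}
\rho(v, J_{t} v) = \frac{2t \, |B|^{2} \, |v|^{2}}{1 + t^{2}|B|^{2}}.
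\end{equation}

\begin{lem} \label{lem:forms}
For all sufficiently small $\epsilon > 0$, the forms
$\omega^{\pm} := \pm \rho + \epsilon \eta$ are joined by a path of symplectic
forms, and $\omega^{\pm}$ tames $J_{\pm 1}$. In particular
$c_{1}(M, \omega^{+}) = -K$.
\end{lem}
{\bf Proof}: For $0 \leq \theta \leq \pi$, let
\[ \rho_{\theta} = p^{*}(\cos \theta \,\, {\rm Im}\, \Omega
    + \sin \theta \,\, {\rm Re}\, \Omega). \]
This closed form is nondegenerate outside $Z$. Near $C_{1}$ and $C_{2}$ we have
$\rho_{\theta}(v, Jv) = 0$. Near $C_{3}$ we have $\rho_{\theta}(v, Jv) \geq 0$,
because ${\rm Re}\, \Omega$ is the K\"ahler form of $I'$. Choose an open
neighborhood $U$ of $Z$ on which these relations hold and $\eta$ tames $J$,
$J_{1}$ and $J_{-1}$. For every $\epsilon > 0$, the form
$\rho_{\theta} + \epsilon \eta$ tames $J$ on $U$, and $\omega^{\pm}$ tames
$J_{\pm 1}$ on $U$ by equation~(\ref{eqn:positive}). On the compact set
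$M \setminus U$, all $\rho_{\theta}$ are nondegenerate and $\pm \rho$ tames
$J_{\pm 1}$. Both properties persist when a small multiple of $\eta$ is added. The
last assertion follows from equation~(\ref{eqn:c1}).
$\Box$

Thus the Gromov-Witten invariants of $(M, \omega^{+})$ can be computed with either
$J_{1}$ or $J_{-1}$.

\begin{lem} \label{lem:curves}
Assume that $8b+1 > g$.

{\rm (i)} For every nonzero $\beta \in H_{2}(M;\bZ)$, one of $J_{1}$ and $J_{-1}$
admits no holomorphic map in class $\beta$ from a connected nodal curve of
arithmetic genus less than $g$.

{\rm (ii)} The space of unmarked genus-$g$ stable $J_{1}$-holomorphic maps in
class $[C_{1}]$ is a single regular point.
\end{lem}
{\bf Proof}: Choose $t = \pm 1$ such that $t \int_{\beta} \rho \leq 0$. Let $f$ be
a $J_{t}$-holomorphic map in class $\beta$. By equation~(\ref{eqn:positive}),
$t f^{*} \rho$ is nonnegative, and it is positive wherever $df \neq 0$ and the
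value of $f$ is not in $Z$. So every nonconstant component of $f$ covers one of
the surfaces $C_{j}$. Such a component has genus at least $g$. This proves (i).

For $\beta = [C_{1}]$ we can take $t=1$. The classes $[C_{j}]$ are linearly
independent. So a stable map in class $[C_{1}]$ has exactly one nonconstant
component, which is mapped isomorphically onto $C_{1}$. If the genus is $g$ and
there are no marked points, there is no other component.

The normal Cauchy-Riemann operator of $C_{1}$ has index $2(C_{1}^{2} + 1 - g) = 0$.
It remains to show that it is injective. An element of its kernel is the normal
part of $\zeta = \frac{d}{ds} f_{s} |_{s=0}$, where $f_{s}: C_{1} \to M$ is a
deformation of the inclusion, $j_{s}$ is a deformation of the complex structure of
$C_{1}$, and
\[ df_{s} \circ j_{s} = J_{1} \circ df_{s} + O(s^{2}). \]
Since $\rho$ vanishes at every point of $C_{1}$, it is $O(s)$ along $f_{s}$. Hence
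by equation~(\ref{eqn:positive}),
\[ f_{s}^{*} \rho \, (v, j_{s} v)
   = 2 s^{2} \, |\nabla_{\zeta} B|^{2} \, |v|^{2} + O(s^{3}). \]
On the other hand, $\int f_{s}^{*} \rho = 0$ because $\rho$ is closed. So
$\nabla_{\zeta} B = 0$. Since $B$ vanishes exactly to first order along $C_{1}$,
the vector field $\zeta$ is tangent to $C_{1}$. This proves (ii).
$\Box$

\section{Manifolds with the same invariants of lower genera}
\label{sec:main}

For a compact symplectic manifold $V$, we write
$\gw{\tau_{n_{1}}(\gamma_{1}) \cdots \tau_{n_{k}}(\gamma_{k})}_{h, \beta}$ for the
descendant invariants of genus $h$ and class $\beta$. All manifolds below have
torsion free $H_{2}$.

\begin{defi}
{\rm An {\it identification} of $V$ with $V'$ is an isomorphism of graded rings
$H^{*}(V;\bQ) \cong H^{*}(V';\bQ)$ which preserves the integral, the Chern
classes, and the lattice $H^{2}(\,\cdot\,;\bZ)$. We say that $V$ and $V'$
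{\it agree in genus $h$} under this identification if it preserves all descendant
invariants of genus $h$ in all classes $\beta$.}
\end{defi}

\subsection{Symplectic forms on a fixed manifold}

\begin{thm} \label{thm:main}
Let $g \geq 2$, $N \geq 1$ and $r \geq 1$. There is a closed simply connected
manifold $V$ of real dimension $2r+4$, with $H^{\rm odd}(V;\bZ) = 0$, which
carries symplectic forms $\omega_{0}, \ldots, \omega_{N}$ with the same cohomology
class and the same Chern classes, such that the following holds for
$0 \leq j < k \leq N$.

{\rm (i)} Under the identity of $H^{*}(V;\bQ)$, the manifolds $(V, \omega_{j})$
and $(V, \omega_{k})$ agree in every genus less than $g+4j$.

{\rm (ii)} There is no identification under which they agree in every genus up to
and including $g+4j$.

In particular, no two of these forms are related by diffeomorphisms and
deformations.
\end{thm}
{\bf Proof}: Choose $b$ such that $8(b-N)+1 > g+4N$. Put $g_{j} = g+4j$ and
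$M_{j} = M_{g_{j}, \, b-j}$. We give each $M_{j}$ the form $\omega^{+}$ of
Lemma~\ref{lem:forms}, using the same $\epsilon$ for all $j$. The class of this
form is $\xi/2 + \epsilon K$. Let
\[ V_{j} = M_{j} \times \bP^{r} \]
with the product symplectic form.

By Lemma~\ref{lem:isometry}, there are isometries
$H^{2}(M_{0};\bZ) \cong H^{2}(M_{j};\bZ)$ which preserve $K$ and $\xi$. Every
isometry between the intersection forms of two closed simply connected smooth
4-manifolds is induced by a smooth h-cobordism (cf. \cite{W2} \cite{Kr}). The
product of this h-cobordism with $\bP^{r}$ is trivial by Smale's theorem
\cite{Sm}. So we obtain diffeomorphisms from $V := V_{0}$ to $V_{j}$ which induce
the given isometries and the identity on $H^{*}(\bP^{r})$. Let $\omega_{j}$ be the
pull back of the symplectic form of $V_{j}$. These forms have the same cohomology
class and the same Chern classes.

Write a curve class of $V_{j}$ as $(\beta, d)$, where $\beta \in H_{2}(M_{j};\bZ)$
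and $d \in \bZ$. Suppose that $\beta \neq 0$ and $h < g_{j}$. Projecting to $M_{j}$
and applying Lemma~\ref{lem:curves} (i), we see that the space of genus-$h$ stable
maps in class $(\beta, d)$ is empty for one of the two product almost complex
structures. By Lemma~\ref{lem:forms} and deformation invariance, all invariants of
this genus and class vanish.

If $\beta = 0$, the space of stable maps is
$M_{j} \times \Mbar_{h,n}(\bP^{r}, d)$. Its virtual class is
\[ c_{2h}({\mathbb E}^{\vee} \boxtimes TM_{j}) \cap
   \left( [M_{j}] \times [\Mbar_{h,n}(\bP^{r}, d)]^{\rm vir} \right), \]
where ${\mathbb E}$ is the Hodge bundle. The resulting invariants depend on $M_{j}$
only through its cohomology ring, its orientation and its Chern classes. This
proves (i).

To prove (ii), let $\lambda_{h}(V_{j})$ be the rank of the group generated by all
classes which carry a nonzero invariant of genus at most $h$. The class $(0,1)$
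carries a nonzero genus-0 invariant. So we have shown that
\begin{equation} \label{eqn:rank1}
\lambda_{h}(V_{j}) = 1 \qquad \mbox{for } h < g_{j}.
\end{equation}
Now let $h = g_{j}$ and $n = h + r$. By Lemma~\ref{lem:curves} (ii) and the divisor
equation, the Gromov-Witten class of $M_{j}$ in $H^{*}(\Mbar_{h,n})$, with curve
class $[C_{1}]$ and $n$ insertions of $K$, is $\pm (h-1)^{n}$ times the class of a
point. Let $H$ be the hyperplane class of $\bP^{r}$. In the small quantum
cohomology of $\bP^{r}$ we have $H^{r+1} = q$, and the handle element is
$(r+1)H^{r}$. Since
\[ \left( (r+1)H^{r} \right)^{h} H^{n} = (r+1)^{h} \, q^{h} H^{r}, \]
the genus-$h$ Gromov-Witten class of $\bP^{r}$ of degree $h$, with $n$ insertions
of $H$, is $(r+1)^{h} \in H^{0}(\Mbar_{h,n})$. By the product formula \cite{HS},
the Gromov-Witten class of a product is the cup product of the classes of its
factors. Hence
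\[ \gw{\tau_{0}(K \times H)^{n}}_{h, \, ([C_{1}], h)}
    = \pm (h-1)^{n} (r+1)^{h} \neq 0. \]
So $\lambda_{g_{j}}(V_{j}) \geq 2$, while $\lambda_{g_{j}}(V_{k}) = 1$ by
equation~(\ref{eqn:rank1}). This proves (ii).
$\Box$

\subsection{Projective varieties}

Let $C$ now be any smooth projective curve of genus $g \geq 2$. For
$k \in \{0, 2\}$, let ${\cal E}_{k}$ be a general stable bundle of rank 4 and
degree $-k$ on $C$. We need the following facts from \cite{Ho} (see also \cite{LN}
for $g=2$). Every rank 2 subbundle ${\cal U} \subset {\cal E}_{k}$ satisfies
\[ \deg {\cal H}om({\cal U}, {\cal E}_{k}/{\cal U}) \geq 4(g-1). \]
Equality holds for finitely many ${\cal U}$, and for each of them
${\cal H}om({\cal U}, {\cal E}_{k}/{\cal U})$ has no cohomology. Their number is
given by the Vafa-Intriligator formula
\[ m_{k} = (-1)^{k/2+g-1} \, 16^{g-1} \sum_{\{u, v\}}
   \frac{(uv)^{k-g+1}}{\left( -(u-v)^{2} \right)^{g-1}}, \]
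where the sum is over unordered pairs of distinct fourth roots of unity. The four
pairs with $v = \pm iu$ and the two pairs with $v = -u$ give respectively the two
terms in
\begin{equation} \label{eqn:mk}
m_{k} = 2^{3g-1} + (-1)^{k/2+g-1} \, 2^{2g-1}.
\end{equation}

\begin{thm} \label{thm:proj}
Let $Y_{k} = Gr(2, {\cal E}_{k})$. There is an identification of $Y_{0}$ with
$Y_{2}$, preserving the Hodge decomposition, under which they agree in every genus
less than $g$ but not in genus $g$.
\end{thm}
{\bf Proof}: Let $G = PGL(4)$ and $F = Gr(2,4)$. Then $Y_{k}$ is the bundle with
fiber $F$ associated to a principal $G$-bundle over $C$. By the Leray-Hirsch
theorem, with rational coefficients,
\[ H^{*}(Y_{k}) = H^{*}(C) \otimes_{H^{*}(BG)} H^{*}_{G}(F). \]
Since $H^{1}(BG) = H^{2}(BG) = 0$, the map $H^{*}(BG) \to H^{*}(C)$ vanishes in
positive degrees. So the right hand side is canonically
$H^{*}(C) \otimes H^{*}(F)$. This isomorphism takes the class induced by an
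equivariant class on $F$ to the underlying ordinary class. Hence it preserves the
integral, the Chern classes and the Hodge decomposition. The Pl\"ucker class
corresponds to
\[ \sigma = \tfrac{1}{4} \, c_{1}(T_{Y_{k}/C})
   = c_{1}({\cal U}^{\vee}) + \tfrac{1}{2} \, c_{1}({\cal E}_{k}), \]
where ${\cal U}$ is the tautological subbundle. Since $k$ is even, $\sigma$ and the
class of a fiber form a basis of $H^{2}(Y_{k};\bZ)$. Thus we have an
identification of $Y_{0}$ with $Y_{2}$. Write a curve class as $(l, d)$, where $l$
is its degree over $C$ and $d$ is its pairing with $\sigma$.

A stable map of genus $h < g$ has $l = 0$. The space of stable maps in class
$(0,d)$ is the associated bundle over $C$ with fiber $\Mbar_{h,n}(F, d)$. Its
virtual class is obtained by capping the class induced by the equivariant virtual
class of the fiber with $c_{h}({\mathbb E}^{\vee} \boxtimes TC)$. Every integrand
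is a sum of products of classes from $C$ with equivariant classes on the fiber.
Integration along the fiber takes the latter to elements of $H^{*}(BG)$, of which
only the degree zero parts survive on $C$. Therefore the invariants do not depend
on $k$.

A genus-$g$ stable map with $l=1$ consists of a section of $Y_{k}$ and rational
curves in fibers. The section given by a subbundle ${\cal U}$ has normal bundle
${\cal H}om({\cal U}, {\cal E}_{k}/{\cal U})$, whose degree is 4 times the pairing
of the section with $\sigma$. So there are no genus-$g$ stable maps in class
$(1,d)$ for $d < g-1$. In the class
\[ \beta_{0} := (1, g-1), \]
the space of unmarked genus-$g$ stable maps consists of $m_{k}$ unobstructed
points. The corresponding invariant is $m_{k}$, and $m_{0} \neq m_{2}$ by
equation~(\ref{eqn:mk}).
$\Box$

\section{Applications to the weak Virasoro conjecture}
\label{sec:weak}

We use the notation of \cite{L}. Choose a homogeneous basis $\{\gamma_{\alpha}\}$
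of $H^{*}(V;\bC)$ with $\gamma_{1} = 1$, and let $\{\gamma^{\alpha}\}$ be the dual
basis. The generating function $F_{g}$ is a formal power series in variables
$t_{k}^{\alpha}$ and Novikov variables $Q^{\beta}$. We write
$\tau_{k}(\gamma_{\alpha})$ for $\partial / \partial t_{k}^{\alpha}$, with the
convention that it is zero for $k<0$, and we write $\gwii{g}{\cdots}$ for the
covariant derivatives of $F_{g}$. Let
$\tilde{t}_{k}^{\alpha} = t_{k}^{\alpha} - \delta_{k,1} \delta_{\alpha,1}$. For a
symplectic manifold, the grading is given by
\begin{equation} \label{eqn:grading}
b_{\alpha} = \tfrac{1}{2} \left( \deg \gamma_{\alpha} - \dim_{\bC} V + 1 \right).
\end{equation}
Let $\tau_{-}$ and $R$ be the operators on vector fields which are linear over
functions and satisfy $\tau_{-}(\tau_{k}(\gamma_{\alpha})) = \tau_{k-1}(\gamma_{\alpha})$
and
\[ R(\tau_{k}(\gamma_{\alpha})) = (k+1+b_{\alpha}) \, \tau_{k+1}(\gamma_{\alpha})
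   + \tau_{k}(c_{1} \gamma_{\alpha})
   - \sum_{\mu} b_{\mu} \gwii{0}{\tau_{k}(\gamma_{\alpha}) \, \gamma^{\mu}}
   \gamma_{\mu}. \]
The Virasoro vector fields are
\[ \vl_{-1} = \sum_{k, \alpha} \tilde{t}_{k}^{\alpha} \, \tau_{k-1}(\gamma_{\alpha}),
   \qquad \vl_{n} = R^{n+1}(\vl_{-1}). \]
By \cite[Corollary 4.3]{L},
\[ \nabla_{\vw} \, \tau_{-}^{m}(\vl_{n})
   = \tau_{-}^{m+1} R^{n+1}(\vw) - (n+1) \, \tau_{-}^{m} R^{n}(\vw) \]
for any vector field $\vw$. Taking $\vw = \vl_{-1}$ and using
$\nabla_{\vw} \vl_{-1} = \tau_{-}(\vw)$, we obtain
\begin{equation} \label{eqn:bracket}
[\vl_{-1}, \, \tau_{-}^{m}(\vl_{n})] = -(n+1) \, \tau_{-}^{m}(\vl_{n-1})
\end{equation}
for $m, n \geq 0$.

The weak $W$-type constraint of type $(g,m,n)$ says that
$\gwii{g}{\tau_{-}^{m}(\vl_{n})}$ can be expressed by data of genus less than $g$.
The case $m=0$ is the weak Virasoro conjecture. We only use the following
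consequence, which does not depend on the form of the expression. Suppose that $V$
and $V'$ agree in all genera less than $g$. Then they have the same vector fields
$\vl_{n}$, and the constraint implies
\begin{equation} \label{eqn:weak}
\tau_{-}^{m}(\vl_{n}) \, \Phi = 0, \qquad \mbox{where } \,
\Phi := F_{g}^{V} - F_{g}^{V'}.
\end{equation}

\begin{lem} \label{lem:injective}
Assume that $g \geq 2$ and $H^{\rm odd}(V;\bC) = 0$. If equation~(\ref{eqn:weak})
holds for one pair $(m,n)$ with $m \geq 1$ and $n \geq -1$, then $\Phi = 0$.
\end{lem}
{\bf Proof}: The string equation gives $\vl_{-1} \Phi = 0$. Applying
equation~(\ref{eqn:bracket}) $n+1$ times, we see that $\Phi$ is annihilated by
\[ \tau_{-}^{m}(\vl_{-1}) = \sum_{k, \alpha} t_{k+m+1}^{\alpha}
   \frac{\partial}{\partial t_{k}^{\alpha}}. \]
There is no dilaton shift in this formula because $m \geq 1$. So this operator
annihilates each part $\Psi$ of $\Phi$ of fixed class $\beta$ and fixed degree in
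$t$. By the dimension constraint, $\Psi$ is a polynomial. If it is not constant,
choose a variable $t_{k}^{\alpha}$ occurring in $\Psi$ with $k$ as large as
possible. The coefficient of $t_{k+m+1}^{\alpha}$ in $\tau_{-}^{m}(\vl_{-1}) \Psi$
is then $\partial \Psi / \partial t_{k}^{\alpha} \neq 0$, which is a
contradiction. Hence $\Phi$ does not depend on $t$. The dilaton equation now gives
$(2g-2) \Phi = 0$.
$\Box$

Applying this lemma to the forms $\omega_{0}$ and $\omega_{1}$ of
Theorem~\ref{thm:main}, we obtain

\begin{thm} \label{thm:W}
For every $g \geq 2$, $m \geq 1$ and $n \geq -1$, the weak $W$-type constraint of
type $(g,m,n)$ fails for simply connected symplectic 6-manifolds without odd
cohomology.
\end{thm}

{\bf Remark}: The proof of Lemma~\ref{lem:injective} also applies to any $V$ after
the odd variables are set to zero. So these constraints also fail for the
projective varieties of Theorem~\ref{thm:proj}. On their even cohomology, the
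grading (\ref{eqn:grading}) coincides with the Hodge grading.

For $m=0$ we allow odd classes, with the usual rule of signs.

\begin{thm} \label{thm:weakVir}
With the grading (\ref{eqn:grading}), the functions $\gwii{g}{\vl_{n}}$ of the two
manifolds in Theorem~\ref{thm:proj} are different for every $n \geq 1$. Hence the
weak Virasoro conjecture for this grading fails in every genus $g \geq 2$.
\end{thm}
{\bf Proof}: Let $\Phi = F_{g}^{Y_{0}} - F_{g}^{Y_{2}}$. By the string equation and
equation~(\ref{eqn:bracket}), it suffices to show that $\vl_{1} \Phi \neq 0$. We
have (cf. \cite[Theorem 4.7]{L})
\begin{eqnarray*}
\vl_{1} & = & \sum_{k, \alpha} \tilde{t}_{k}^{\alpha} \, \Big\{
   (k+b_{\alpha})(k+b_{\alpha}+1) \, \tau_{k+1}(\gamma_{\alpha})
   + (2k+2b_{\alpha}+1) \, \tau_{k}(c_{1} \gamma_{\alpha}) \\
&& \hspace{45pt} + \, \tau_{k-1}(c_{1}^{2} \gamma_{\alpha}) \Big\}
   - \sum_{\alpha} b_{\alpha}(b_{\alpha}-1) \gwii{0}{\gamma^{\alpha}}
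   \gamma_{\alpha}.
\end{eqnarray*}
Since $\dim_{\bC} Y_{0} = 5$, the number $b_{\alpha}$ equals $-2$, $-3/2$ and $-1$
in degrees 0, 1 and 2 respectively.

Take two classes in $H^{1}(C)$ with nonzero product and multiply them by
independent odd parameters. This gives even insertions $u$ and $v$ with
$\kappa := \int_{C} uv \neq 0$. We differentiate $\vl_{1} \Phi$ along $\tau_{0}(u)$
and $\tau_{0}(v)$, set $t=0$, and take the coefficient of $Q^{\beta_{0}}$. Genus-0
curves lie in fibers, and there are no genus-$g$ stable maps in class $(1,d)$ for
$d < g-1$. So only the degree zero part of $\gwii{0}{\gamma^{\alpha}}$
contributes. The result is
\begin{eqnarray}
&& \tfrac{3}{4} \gw{\tau_{1}(u) \, v} + \tfrac{3}{4} \gw{u \, \tau_{1}(v)}
   - 2 \gw{\tau_{0}(uv)} \nonumber \\
&& - 2 \gw{\tau_{0}(c_{1}u) \, v} - 2 \gw{u \, \tau_{0}(c_{1}v)}
   + \gw{\tau_{1}(c_{1}) \, u \, v} - \gw{\tau_{0}(c_{1}^{2}) \, u \, v},
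\label{eqn:coefficient}
\end{eqnarray}
where each bracket is the difference between the invariants of $Y_{0}$ and $Y_{2}$
of genus $g$ and class $\beta_{0}$.

The space of such stable maps to $Y_{k}$ with $s$ marked points is unobstructed and
consists of $m_{k}$ copies of the Fulton-MacPherson space $C[s]$. On $C[s]$, the
cotangent class at the $i$-th point is the pull back of the canonical class of $C$
plus boundary divisors on which the $i$-th point collides with other points.
Classes of degree greater than 2 restrict to zero on a section. It follows that the
four terms in the second line of (\ref{eqn:coefficient}) vanish. On
$C[2] = C \times C$, each cotangent class is the pull back of the canonical class
plus the diagonal. So each of the three brackets in the first line equals
$(m_{0} - m_{2}) \kappa$. The total is
$-\frac{1}{2} (m_{0} - m_{2}) \kappa \neq 0$.
$\Box$

{\bf Remark}: If we use the Hodge grading and take $u$ and $v$ of types $(1,0)$ and
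$(0,1)$, the two coefficients $\frac{3}{4}$ in (\ref{eqn:coefficient}) become 0 and
2. The total then vanishes, as the Virasoro conjecture for projective varieties
requires. So the Hodge grading cannot be replaced by half of the degree even in the
weak form of that conjecture.

\end{document}
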